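\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\rr}{\mathbb R}
\newcommand{\zz}{\mathbb Z}
\newcommand{\cc}{\mathbb C}
\newcommand{\cS}{\mathcal S}
\newcommand{\ii}{\mathrm i}
\newcommand{\e}{\mathrm e}
\newcommand{\dd}{\mathrm d}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title{Landauer-B\"uttiker formula and Schr\"odinger conjecture on strips}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}
\noindent{\bf Abstract.}
A sample of length $L$ and width $N$ is cut from a half-line block Jacobi matrix and placed between
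two free electron reservoirs. For $N=1$, Bruneau, Jak\v si\'c and Pillet proved that the density of
the steady entropy flux tends to zero along a sequence of lengths exactly when the norms of the
transfer matrices tend to infinity. We give a quantitative form of this theorem for every width and
every channel, and find how fast transport can decay on the absolutely continuous spectrum. At almost
every energy of absolutely continuous multiplicity at least $j$, the $j$-th transmission eigenvalue
eventually exceeds any given summable sequence. Our main result is that summability cannot be relaxed
by more than an arbitrarily high iterate of the logarithm, even for Schr\"odinger operators on strips.
Already for width three, the conductance can be $o(1/L)$ along a subsequence at almost every point of
an interval of absolutely continuous spectrum.
\end{quote}

\section{Introduction}

This paper concerns the relation between absolutely continuous (ac) spectrum and electronic transport
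through long samples. For one-dimensional samples, it was shown in \cite{BJP} that the
Landauer-B\"uttiker conductance at energy $E$ stays away from zero if and only if the transfer
matrices at $E$ stay bounded. Persistence of transport almost everywhere on the ac spectrum thus
amounts to the Schr\"odinger conjecture, which Avila \cite{Av} disproved. Persistence is restored by
integrating over the energy \cite{BJLP1}; see \cite{BJLP2} for a survey.

These results lead to two questions. What replaces the norm of the transfer matrix when the sample has
several channels, only some of which conduct? And how small can the conductance become at a typical
energy of the ac spectrum? We answer the first for all block Jacobi matrices with bounded invertible
hopping. We answer the second, for the family of all finite widths, on the whole logarithmic scale of
rates.

We first describe the model.

\subsection{Setup}

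Fix $N\ge1$. The extended sample is described by the self-adjoint operator
\[
(h_\cS u)(n)=a_{n-1}^*u(n-1)+v_nu(n)+a_nu(n+1),\qquad u(-1)=0,
\]
on $\ell^2(\zz_+;\cc^N)=\ell^2(\zz_+\times\{0,\dots,N-1\})$. The $v_n$ are arbitrary Hermitian
matrices, the $a_n$ are invertible, and $\sup_n\|a_n\|<\infty$. The basic example is the
Schr\"odinger operator $-\Delta+v$ on the strip of width $N$, where $\Delta$ is the adjacency matrix
and $v$ is a real function. The sites $(n,y)$ with given $n$ form the \emph{column} $n$. We write
$\iota_n$ for the embedding of $\cc^N$ as the functions on this column, and $P_n=\iota_n\iota_n^*$.
The range of $\iota_0$ is cyclic, so the multiplicity of the ac spectrum is, for a.e.\ $E$,
\[
\mathfrak m(E)=\operatorname{rank}\Im\,\iota_0^*(h_\cS-E-\ii0)^{-1}\iota_0
\]
(see \cite{GT}). Put $\Sigma_j=\{E\,|\,\mathfrak m(E)\ge j\}$. In particular, $\Sigma_1$ is the
essential support of the ac spectrum.

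The finite sample Hamiltonian $h_{\cS,L}$, $L\ge1$, is the restriction of $h_\cS$ to the columns
$0,\dots,L$. The reservoirs are given by self-adjoint operators $h_{l/r}$ on Hilbert spaces
$\mathfrak h_{l/r}$ and linear maps $\chi_{l/r}:\cc^N\to\mathfrak h_{l/r}$. The coupled one-particle
Hamiltonian is
\[
h_L=h_l\oplus h_{\cS,L}\oplus h_r+\chi_l\iota_0^*+\iota_0\chi_l^*+\chi_r\iota_L^*+\iota_L\chi_r^*.
\]
Let $\Sigma_{l\cap r}$ be the set of $E$ at which both matrices
$F_{l/r}=\chi_{l/r}^*(h_{l/r}-E-\ii0)^{-1}\chi_{l/r}$ exist and have positive definite imaginary
part. At these energies the reservoirs feed every channel. For example, $\Sigma_{l\cap r}=(-2,2)$ if
each reservoir consists of $N$ free half-lines. For $E\in\Sigma_{l\cap r}$ the transmission matrix is
\begin{equation}\label{tdef}
t_L(E)=2\ii(\Im F_r)^{1/2}\,\iota_L^*(h_L-E-\ii0)^{-1}\iota_0\,(\Im F_l)^{1/2}.
\end{equation}
The \emph{transmission eigenvalues} $1\ge\tau_{1,L}(E)\ge\dots\ge\tau_{N,L}(E)$ are the eigenvalues of
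$t_L^*t_L$. Their sum $\mathcal T_L(E)$ is the conductance in units of $1/2\pi$.

Let the reservoirs have Fermi-Dirac densities $\varrho_{l/r}=(1+\e^{\xi_{l/r}})^{-1}$, where
$\xi_{l/r}(E)=\beta_{l/r}(E-\mu_{l/r})$ and $(\beta_l,\mu_l)\ne(\beta_r,\mu_r)$. If $h_L$ has no
singular continuous spectrum, the Landauer-B\"uttiker formula \cite{AJPP,N} identifies
\[
\varsigma_L(E)=\mathcal T_L(E)\,(\xi_r(E)-\xi_l(E))(\varrho_l(E)-\varrho_r(E))
\]
as the spectral density of the steady entropy flux. This spectral assumption serves only for the
interpretation and is not used below. With the exception of at most one energy, the ratio
$\varsigma_L(E)/\tau_{1,L}(E)$ lies between two positive constants independent of $L$.

Finally, consider the solutions of
\begin{equation}\label{bvp}
(h_{\cS,L}-E)u=\iota_0f_l+\iota_Lf_r,\qquad u_l=u(0),\quad u_r=u(L).
\end{equation}
Each pair $(u_l,f_l)\in\cc^{2N}$ determines $u$ and $f_r$. The transfer matrix is the map
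$T_L(E):(u_l,f_l)\mapsto(f_r,u_r)$. For $N=1$ and $a_n=-1$ it is the matrix used in \cite{BJP}. It is
Hermitian symplectic, so its singular values are $s_{j,L}(E)^{\pm1}$, where
\[
1\le s_{1,L}(E)\le\dots\le s_{N,L}(E)=\|T_L(E)\|.
\]

\subsection{Results}

\begin{theorem}\label{thmA}
For every $E\in\Sigma_{l\cap r}$ there is a constant $\kappa$, depending only on $F_l$ and $F_r$, such
that for all $j$ and $L$,
\[
\kappa^{-1}s_{j,L}(E)^{-2}\le\tau_{j,L}(E)\le\kappa\,s_{j,L}(E)^{-2}.
\]
\end{theorem}

Thus $\varsigma_L(E)$ is comparable to $s_{1,L}(E)^{-2}$. For $N=1$ this contains the main theorem of
\cite{BJP}, which says that $\varsigma_{L_k}(E)\to0$ if and only if $\|T_{L_k}(E)\|\to\infty$. The
next result shows that $\mathfrak m(E)$ counts the channels that survive, and bounds them from below.

\begin{theorem}\label{thmB}
Let $1\le j\le N$.
\begin{enumerate}[{\rm(1)}]
\item For every bounded Borel set $B\subset\Sigma_{l\cap r}$ and every sequence $L_k\to\infty$,
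\[
\lim_{k\to\infty}\int_B\tau_{j,L_k}(E)\,\dd E=0\quad\Longleftrightarrow\quad|B\cap\Sigma_j|=0.
\]
\item If $\varphi\ge0$ and $\sum_L\varphi(L)<\infty$, then
$\sum_L\varphi(L)/\tau_{j,L}(E)<\infty$ for a.e.\ $E\in\Sigma_j\cap\Sigma_{l\cap r}$.
\end{enumerate}
\end{theorem}

Part (2) allows the conductance to fall to about $1/L$, whereas the Schr\"odinger conjecture predicted
a positive lower bound. Our main result says that this much decay does occur. We write $\log_p$ for
the $p$-fold iterated logarithm. Sums involving it run over large $L$.

\begin{theorem}\label{thmC}
Let $p\ge1$, let $I=[\frac12,\frac32]$, and let $\varphi$ be a positive non-increasing sequence with
\[
\sum_L\frac{\varphi(L)}{\log_pL}=\infty.
\]
Each of the two classes
\begin{enumerate}[{\rm(1)}]
\item bounded real block Jacobi matrices with $N=p+1$,
\item Schr\"odinger operators $-\Delta+v$ on the strip of width $N=2p+1$,
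\end{enumerate}
contains an operator $h_\cS$ such that $|I\setminus\Sigma_1|=0$ and, for any reservoirs,
\[
\liminf_{L\to\infty}\frac{\tau_{1,L}(E)}{\varphi(L)}=0\qquad\text{for a.e. }E\in I\cap\Sigma_{l\cap r}.
\]
\end{theorem}

\begin{corollary}\label{cor}
Let $\varphi(L)=L^{-\alpha_0}(\log L)^{-\alpha_1}\cdots(\log_qL)^{-\alpha_q}$ for large $L$, with
$\alpha_0>0$. The following are equivalent.
\begin{enumerate}[{\rm(1)}]
\item $\sum_L\varphi(L)<\infty$.
\item For all $N$, $h_\cS$, $j$ and all reservoirs, $\tau_{j,L}(E)/\varphi(L)\to\infty$ a.e.\ on
$\Sigma_j\cap\Sigma_{l\cap r}$.
\item For all Schr\"odinger operators on strips and all reservoirs,
$\liminf_L\varsigma_L(E)/\varphi(L)>0$ a.e.\ on $\Sigma_1\cap\Sigma_{l\cap r}$.
\end{enumerate}
\end{corollary}

Indeed, Theorem \ref{thmB} gives (1)$\Rightarrow$(2), and (2)$\Rightarrow$(3) is clear. If a series of
this form diverges, it still diverges after division by $\log_{q+1}L$, so Theorem \ref{thmC} gives
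(3)$\Rightarrow$(1).

The critical exponent is reached at small width. Taking $p=1$ and $\varphi(L)=1/L$, we obtain a bounded
Jacobi matrix with $2\times2$ blocks, and a Schr\"odinger operator on the strip of width three, such
that
\[
\liminf_{L\to\infty}L\,\varsigma_L(E)=0,\qquad\limsup_{L\to\infty}L^{-1/2}s_{1,L}(E)=\infty
\]
at almost every point of an interval of ac spectrum. In particular, the Ces\`aro means of the
resistance $1/\mathcal T_L(E)$ are unbounded there. Direct sums with $j-1$ free chains give the same
examples for the $j$-th channel on $\Sigma_j$.

Let us compare with earlier work. For ideal leads, the relation between transmission eigenvalues and
singular values behind Theorem \ref{thmA} is a formula of Pichard; see \cite{Be}. An integrated form
of the bound for $N=1$ is noted in \cite{BJLP1}. For $N=1$, Theorem \ref{thmB}(1) with $B$ an interval
is due to Bruneau, Jak\v si\'c, Last and Pillet \cite{BJLP1}, and the estimate behind part (2) is due
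to Last and Simon \cite{LS}. For $N>1$, the ac multiplicity has been related to Lyapunov exponents in
the ergodic case \cite{KS} and to Ces\`aro means of singular values of the Dirichlet and Neumann
solutions \cite{OC}. Sufficient conditions for full multiplicity, valid on general graphs, appear in
\cite{BST}. The closest predecessor of Theorem \ref{thmC} is Avila's theorem \cite{Av}. It yields
$\liminf\varsigma_L(E)=0$ on a subset of $\Sigma_1$ of positive measure, without a rate, for an
ergodic potential with $N=1$.

Some cases are not decided here. Theorem \ref{thmC} says nothing about $N=1$, and at a fixed width an
iterated logarithm separates it from Theorem \ref{thmB}(2). Our examples are not ergodic. The
potential is unbounded in class (2), and $\|a_n^{-1}\|$ is unbounded in class (1).

The examples work as follows. A filter made of $O(\log(1/\gamma))$ resonators diverts an energy window
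of width $\gamma$ from a free wire into a side chain with hopping of order $\gamma$. A second filter
brings it back. The complete device hardly reflects. If the sample ends between the two filters,
however, the conductance in the window is $O(\gamma)$. We sweep $I$ with such windows infinitely
often. Repeating the construction inside the side chain replaces the logarithmic cost in length by an
iterated logarithm. The filter combines two ideas from engineering: the channel drop filter of Fan,
Villeneuve, Joannopoulos and Haus \cite{FVJH}, and the realization of a Butterworth pair as the sum
and difference of two all-pass filters (see \cite{VMN}). We also place the devices at random, a
technique familiar from sparse potentials \cite{Z}.

\section{Proofs}

\subsection{Preliminaries}

Inner products are linear in the second argument. If $A$ is self-adjoint, $P$ is an orthogonal
projection and $E\in\rr$, then
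\begin{equation}\label{flux}
(A-\ii P-E)\psi=f\quad\Longrightarrow\quad\|P\psi\|^2=\Im\langle f,\psi\rangle.
\end{equation}
For $E\in\Sigma_{l\cap r}$, the Schur complement formula shows that the compression of
$(h_L-E-\ii0)^{-1}$ to the sample is
\begin{equation}\label{schur}
(h_{\cS,L}-\iota_0F_l\iota_0^*-\iota_LF_r\iota_L^*-E)^{-1}.
\end{equation}
The inverse exists. Taking imaginary parts shows that a null vector vanishes on column $0$, and it
then vanishes everywhere because the $a_n$ are invertible.

Formulas \eqref{tdef} and \eqref{schur} define $t_L(E)$ for any two matrices with positive definite
imaginary parts, and we prove Theorem \ref{thmA} in this generality. It follows that a change of
reservoirs changes $\tau_{j,L}(E)$ by a factor that is bounded above and below uniformly in $L$. The
limit in Theorem \ref{thmB}(1) expresses convergence in measure, so it is not affected by such a
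factor. Hence \emph{in the proofs of Theorems \ref{thmB} and \ref{thmC} we take $F_l=F_r=\ii$ at all
energies.}

\subsection{Transmission and transfer matrices}

\begin{proof}[Proof of Theorem \ref{thmA}]
For a solution of \eqref{bvp} and $\#\in\{l,r\}$, define the incoming and outgoing amplitudes
\[
\alpha_\#=\tfrac12(\Im F_\#)^{-1/2}(f_\#-F_\#u_\#),\qquad
\omega_\#=\tfrac12(\Im F_\#)^{-1/2}(f_\#-F_\#^*u_\#).
\]
Expanding the squares gives $|\alpha_\#|^2-|\omega_\#|^2=\Im\langle f_\#,u_\#\rangle$. Since
$h_{\cS,L}$ is Hermitian,
\begin{equation}\label{cons}
|\alpha_l|^2-|\omega_l|^2=|\omega_r|^2-|\alpha_r|^2.
\end{equation}
By \eqref{schur}, each pair $(\alpha_l,\alpha_r)$ determines a unique solution, and
\begin{equation}\label{scat}
\omega_r=t_L\alpha_l+r_L'\alpha_r
\end{equation}
for some matrix $r'_L$. By \eqref{cons}, $\|r_L'\|\le1$.

The map $M:(\alpha_l,\omega_l)\mapsto(\omega_r,\alpha_r)$ equals $C_rT_L(E)C_l^{-1}$, where $C_\#$ is
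invertible and depends only on $F_\#$. By \eqref{cons}, $M\in U(N,N)$. It therefore has a Cartan
decomposition
\[
M=\begin{bmatrix}U_1&0\\0&U_2\end{bmatrix}
\begin{bmatrix}\cosh X&\sinh X\\\sinh X&\cosh X\end{bmatrix}
\begin{bmatrix}U_3&0\\0&U_4\end{bmatrix},
\]
with unitary $U_1,\dots,U_4$ and $X=\operatorname{diag}(x_j)$, $0\le x_1\le\dots\le x_N$. Setting
$\alpha_r=0$ gives $t_L=U_1(\cosh X)^{-1}U_3$, so $\e^{-2x_j}\le\tau_{j,L}\le4\e^{-2x_j}$. The singular
values of $M$ are $\e^{\pm x_j}$. By the min-max principle, $\e^{x_j}/s_{j,L}$ is bounded above and
below in terms of $\|C_l^{\pm1}\|$ and $\|C_r^{\pm1}\|$.
\end{proof}

\subsection{Proof of Theorem \ref{thmB}}

For $\Im z>0$ let
\[
\Psi_n(z)=\iota_n^*(h_\cS-\ii P_0-z)^{-1}\iota_0,\qquad r(z)=1+2\ii\Psi_0(z).
\]
With $Y=\iota_0^*(h_\cS-z)^{-1}\iota_0$ we have $r=(1+\ii Y)(1-\ii Y)^{-1}$, and so
\[
1-r^*r=4(1+\ii Y^*)^{-1}(\Im Y)(1-\ii Y)^{-1}.
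\]
Thus $r$ is an analytic contraction, and the boundary value $1-r(E)^*r(E)$ has rank $\mathfrak m(E)$
for a.e.\ $E$. Let $\tau_{j,\infty}(E)$ be its $j$-th largest eigenvalue.

\begin{lemma}\label{resist}
For all $j$ and $L$,
\[
\int_\rr\frac{\tau_{j,\infty}(E)^2}{\tau_{j,L}(E)}\,\dd E\le4\pi N(1+\|a_L\|^2).
\]
\end{lemma}

\begin{proof}
If $f_t=\e^{\ii t(h_\cS+\ii P_0)}f$, then $\frac{\dd}{\dd t}\|f_t\|^2=-2\|P_0f_t\|^2$. Hence
$\int_0^\infty\|P_0f_t\|^2\dd t\le\|f\|^2/2$. Let $f$ run over an orthonormal basis of column $n$.
Plancherel's theorem shows that $\Psi_n$ belongs to the Hardy class $H^2$ and
\begin{equation}\label{H2}
\int_\rr\|\Psi_n(E)\|^2\dd E\le\pi N.
\end{equation}

For a.e.\ $E$ and every unit vector $\alpha$, the function $u(n)=2\Psi_n(E)\alpha$ solves \eqref{bvp}
with $\alpha_l=\alpha$, $\omega_l=r\alpha$ and $f_r=-a_Lu(L+1)$. Suppose that $\tau_{j,\infty}(E)>0$
and that $\alpha$ lies in the span of the first $j$ eigenvectors of $1-r^*r$. By \eqref{scat} and
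\eqref{cons},
\[
|t_L\alpha|\ge|\omega_r|-|\alpha_r|\ge\frac{\tau_{j,\infty}}{|\omega_r|+|\alpha_r|}.
\]
Moreover $(|\omega_r|+|\alpha_r|)^2\le|u_r|^2+|f_r|^2$. The min-max principle gives
\[
\tau_{j,\infty}^2/\tau_{j,L}\le4\|\Psi_L\|^2+4\|a_L\|^2\|\Psi_{L+1}\|^2,
\]
and we conclude by \eqref{H2}.
\end{proof}

Since $\tau_{j,\infty}>0$ a.e.\ on $\Sigma_j$, multiplying by $\varphi(L)$ and summing proves part (2).
The Cauchy-Schwarz inequality gives $(\int_B\tau_{j,\infty})^2\le C\int_B\tau_{j,L}$ for all $L$, which
proves the implication $\Rightarrow$ in part (1).

For the converse, let $r_L(z)=1+2\ii\,\iota_0^*(h_{\cS,L}-\ii P_0-\ii P_L-z)^{-1}\iota_0$. This is also
an analytic contraction, and $t_L^*t_L=1-r_L^*r_L$ on $\rr$ by \eqref{cons}. The restriction of
$\Psi(z)$ to $[0,L]$ satisfies
\[
(h_{\cS,L}-\ii P_0-\ii P_L-z)\Psi=\iota_0-\iota_L(a_L\Psi_{L+1}+\ii\Psi_L).
\]
The last term tends to zero because $\Psi(z)$ is square summable. Hence $r_L(z)\to r(z)$ for
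$\Im z>0$. The Poisson kernels span a dense subspace of $L^1(\rr)$, so the boundary values converge
weak-$*$ in $L^\infty(\rr)$.

Let $\Pi(E)$ be the orthogonal projection on the kernel of $1-r(E)^*r(E)$. If $\mathfrak m(E)<j$, its
rank is at least $N-j+1$. Using $\|r\Pi\|_{\rm HS}^2=\tr\Pi$ and $\|(r_L-r)\Pi\|^2_{\rm HS}\ge0$, we get
\[
\tau_{j,L}\le\tr(\Pi t_L^*t_L\Pi)=\tr\Pi-\|r_L\Pi\|_{\rm HS}^2\le2\Re\tr\big(\Pi r^*(r-r_L)\Pi\big).
\]
The integral of the right-hand side over $B$ tends to zero. This proves the implication $\Leftarrow$.
\qed

\subsection{Scatterers}

The rest of the paper is devoted to Theorem \ref{thmC}. For $E\in I$ write $E=-2\cos k$ with
$k\in(0,\pi)$, so that $\frac14\le|\cos k|\le\frac34$. The \emph{wave} of energy $E$ and amplitude
$z\in\cc$ is the real sequence $u(n)=\Re(z\e^{\ii kn})/\sqrt{\sin k}$. If $u,u'$ are waves of energy $E$
with amplitudes $z,z'$, then for all $n$
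\begin{align}
|z|^2\sin k&=u(n)^2+u(n+1)^2+Eu(n)u(n+1),\label{modulus}\\
\Im(\bar zz')&=u(n+1)u'(n)-u(n)u'(n+1).\label{wronski}
\end{align}

We call $\zz\times\{0\}$ the \emph{wire}, and identify it with $\zz$. A \emph{scatterer} of width $N$
consists of a set $G\subset\zz\times\{0,\dots,N-1\}$ containing the wire, a real symmetric matrix $h$
indexed by $G$, and a finite interval of columns which the scatterer is said to occupy. The number of
these columns is its length. We require that the off-diagonal entries of $h$ vanish except between
nearest neighbours, and equal $-1$ along the wire. We also require that the unoccupied columns, and the
first and last occupied ones, are \emph{bare}: they contain only the wire site, with diagonal entry
$0$. A scatterer is of \emph{type} $1$ if all entries of $h$ lie in $[-2,2]$. It is of \emph{type} $2$
if all entries between nearest neighbours in $G$ equal $-1$.

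A real solution of $hu=Eu$ is a wave on each side of the scatterer. We call the amplitudes on the left
and on the right its entry and exit amplitudes.

\begin{itemize}
\item The scatterer is \emph{$\eta$-transparent} at $E$ if there is a real-linear family
$(u_z)_{z\in\cc}$ of real solutions with entry amplitude $z$ and exit amplitude $Mz$, where
$\|M\|\le1+\eta$. Conservation of the Wronskian \eqref{wronski} gives $\det M=1$.
\item An occupied column $L$, other than the first, is \emph{$\eps$-opaque} at $E$ if there is a real
function $u$ on $G$ that vanishes on the columns $\ge L$, satisfies $hu=Eu$ on the columns $<L$, has
entry amplitude of modulus $1$, and obeys $\|(h-E)u\|^2\le\eps$.
\end{itemize}

For fixed $\eta$ and $\eps$, these conditions define semi-algebraic, hence measurable, sets of
energies. Scatterers occupying disjoint intervals can be placed on the same wire. Their solutions are
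glued by matching amplitudes.

\begin{proposition}\label{sweep}
Let $p\ge1$, $\sigma\in\{1,2\}$ and $\delta>0$. There are $C,\eps_*>0$ with the following property. Let
$\Lambda_j$ be finitely many disjoint intervals of columns and let $0<\eps_j<\eps_*$ satisfy
\[
|\Lambda_j|\ge\eps_j^{-1/2},\qquad\sum_j\frac{|\Lambda_j|\,\eps_j}{\log_p(1/\eps_j)}\ge C.
\]
Then there is a scatterer of type $\sigma$ and width $\sigma p+1$, occupying the convex hull of the
$\Lambda_j$, such that for all $E\in I$ outside a set of measure at most $\delta$ it is
$\delta$-transparent and, for some $j$, has an $\eps_j$-opaque column in $\Lambda_j$.
\end{proposition}

The scatterer is assembled from pieces, each of which handles one energy window.

\begin{lemma}\label{window}
Let $p\ge1$, $\sigma\in\{1,2\}$, and let $\delta>0$ be small enough. There is a constant $C$ such that
for every sufficiently small $\eps$ there is $\gamma\in(0,\eps\log(1/\eps)]$ with the following
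property. For each $E_0\in I$ there are a scatterer of type $\sigma$, width $\sigma p+1$ and length
$\ell$, a set $X\subset I$, and a function $\eta\ge0$ on $I$, such that:
\begin{enumerate}[{\rm(1)}]
\item $\ell+\log(1/\gamma)\le C\gamma\eps^{-1}\log_p(1/\eps)$, \ $|X|\le8\delta\gamma$, \ and
$\int_I\eta^2\dd E\le\delta\gamma$.
\item The scatterer is $\eta(E)$-transparent at every $E\in I\setminus X$.
\item It has an $\eps$-opaque column at every $E\in I\setminus X$ with $|E-E_0|\le\gamma$.
\end{enumerate}
\end{lemma}

The two statements are proved together by induction on $p$. We show now that the lemma for $p$ implies
the proposition for $p$. In Section \ref{secwindow} we prove the lemma for $p$, using the proposition
for $p-1$ when $p>1$.

\begin{proof}[Proof of Proposition \ref{sweep}, given Lemma \ref{window}]
Apply the lemma with a small parameter $\delta_1$ and with $\eps=\eps_j/4$. Reserve for each piece a
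slot of $\ell+\lceil7\log(1/\gamma)\rceil$ columns. By (1), a slot has length $O(\log^2(1/\eps_j))$,
which is much smaller than $|\Lambda_j|$. Again by (1), $\Lambda_j$ contains disjoint slots whose
$\gamma$'s add up to at least a fixed multiple of $|\Lambda_j|\eps_j/\log_p(1/\eps_j)$.

If $C$ is large and $\eps_*$ is small, we can therefore select slots $m=1,2,\dots$, numbered from left
to right, with $\frac12\le\sum_m\gamma_m\le1$ and $\gamma_m\le\delta_1$. Choose centres $E_m\in I$ such
that the windows $[E_m-\gamma_m,E_m+\gamma_m]$ cover $I$, and let $X_m,\eta_m$ be given by the lemma.
Put the $m$-th piece at distance $d_m$ from the left end of its slot. The $d_m$ are independent
binomial variables with $n_m=\lceil7\log(1/\gamma_m)\rceil$ trials and parameter $\frac12$. Then
\[
|\mathbb E\,\e^{2\ii kd_m}|=|\cos k|^{n_m}\le(3/4)^{n_m}\le\gamma_m^2.
\]

For a real-linear map $M$ of $\cc$ with determinant $1$, put
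\[
\lambda(M)=\tfrac12\big(|M1|^2+|M\ii|^2\big)=1+\tfrac12\big(\|M\|-\|M\|^{-1}\big)^2.
\]
One has $|Mz|^2=\lambda(M)|z|^2+\Re(cz^2)$ for some $c\in\cc$ with $|c|\le\lambda(M)$. Translating a
scatterer by $d$ replaces $M$ by $z\mapsto\e^{-\ii kd}M(\e^{\ii kd}z)$. Fix
$E\in I\setminus\bigcup_mX_m$ and let $M_m$ be the map of the $m$-th translated piece. Then
$\mathbb E|M_mz|^2\le(1+2\eta_m^2)(1+\gamma_m^2)|z|^2$. By independence, for every $m$,
\[
\mathbb E\,\lambda(M_m\cdots M_1)\le\e^{S(E)},\qquad S(E)=\sum_{m'}\big(2\eta_{m'}(E)^2+\gamma_{m'}^2\big).
\]
Since $\int_IS\le3\delta_1$, we have $S\le\delta_1^{1/2}$ outside a set of measure $3\delta_1^{1/2}$.
For such $E$, Markov's inequality applied to $\lambda-1\ge0$ gives
\[
\mathbb P\big(\|M_m\cdots M_1\|>1+\delta_1^{1/8}\big)\le4\delta_1^{1/4}.
\]

We use this bound twice. Applied to the full product, it gives $\delta_1^{1/8}$-transparency. Next,
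choose a piece whose window contains $E$, and apply it to the product over all preceding pieces. The
function that makes a column of the chosen piece $\eps_j/4$-opaque then extends to the left with entry
amplitude of modulus at least $\frac12$. That column is thus $\eps_j$-opaque for the whole scatterer.

The expected measure of the set of $E\in I$ at which one of these conclusions fails is at most
$8\delta_1+3\delta_1^{1/2}+8\delta_1^{1/4}$. Take $\delta_1$ small in terms of $\delta$, and choose
values of the $d_m$ for which the measure does not exceed its expectation.
\end{proof}

\subsection{A filter}

We first construct the filter in a model in which the energy on the wire is frozen at $E_0$. The
variable $x$ will later be $(E-E_0)/\gamma$.

\begin{lemma}\label{filter}
Let $E_0\in I$, $\sigma\in\{1,2\}$, $\nu\ge1$ and $d=2\nu$. There are a real symmetric tridiagonal
$d\times d$ matrix $H_0$, a number $c>0$, a real matrix $W:\rr^d\to\ell^2(\zz)$ whose $j$-th column $w_j$
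is supported on $\{(2+\sigma)j,(2+\sigma)j+2\}$, and complex functions $\Theta_1,\Theta_2$ with
\[
|\Theta_1(x)|^2=\frac{x^{2\nu}}{1+x^{2\nu}},\qquad|\Theta_2(x)|^2=\frac1{1+x^{2\nu}},
\]
such that the following holds. For $x\in\rr$ and $z\in\cc$, let $U$ be the wave of energy $1$ and
amplitude $\Theta_2(x)z$. There are $u:\zz\to\rr$ and $b\in\rr^d$, real-linear in $z$, with
\begin{equation}\label{filtereq}
(-\Delta-E_0)u+Wb=0,\qquad W^Tu+(H_0-x)b=cU(1)e_d,\qquad cb_d=U(0),
\end{equation}
where $e_d$ is the last basis vector. The function $u$ is a wave of energy $E_0$ on each side of the
supports of the $w_j$, with amplitude $z$ on the left and $\Theta_1(x)z$ on the right. For $|z|=1$, the
quantities $\|H_0\|$, $\|W\|$, $c$, $|b|$ and $\sup|u|$ are bounded by a universal polynomial in $\nu$.
\end{lemma}

\begin{proof}
\emph{A cascade with two channels.} To each root of $\lambda^\nu=\ii$ we attach a point $\lambda_j$ of
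the lower half-plane and a unit vector $y_j\in\cc^2$. If $\Im\lambda<0$, take $\lambda_j=\lambda$ and
$y_j=(1,1)/\sqrt2$. If $\Im\lambda>0$, take $\lambda_j=\bar\lambda$ and $y_j=(1,-1)/\sqrt2$. Note that
$|\Im\lambda_j|\ge\sin(\pi/2\nu)\ge1/\nu$. Put $\rho_j=(2|\Im\lambda_j|)^{1/2}$, $Z_0=(z,0)$, and
\begin{equation}\label{cascade}
\tilde b_j=\frac{\rho_j\langle y_j,Z_{j-1}\rangle}{x-\lambda_j},\qquad
Z_j=Z_{j-1}-\ii\rho_j\tilde b_jy_j,\qquad j=1,\dots,\nu.
\end{equation}
Step $j$ multiplies the component along $y_j$ by the unimodular number
$(x-\bar\lambda_j)/(x-\lambda_j)$. Hence $|Z_j|=|z|$ and $|\tilde b_j|\le\sqrt{2\nu}|z|$. Let $\Pi_\pm$
be the product of the factors with $y_j=(1,\pm1)/\sqrt2$. Then
\[
Z_\nu=(\Theta_1z,\Theta_2z),\qquad\Theta_{1,2}=\tfrac12(\Pi_+\pm\Pi_-),\qquad
\frac{\Pi_+}{\Pi_-}=\frac{x^\nu+\ii}{x^\nu-\ii}.
\]
This gives the stated moduli.

Let $b=(\tilde b_1,\dots,\tilde b_\nu)$, and define linear maps $\Gamma:\cc^\nu\to\cc^2$ and
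$B:\cc^\nu\to\cc^\nu$ by
\[
\Gamma b=\sum_j\rho_j\tilde b_jy_j,\qquad
(Bb)_j=\lambda_j\tilde b_j-\ii\sum_{m<j}\rho_j\rho_m\langle y_j,y_m\rangle\tilde b_m.
\]
Then $B-B^*=-\ii\Gamma^*\Gamma$, and \eqref{cascade} reads
\begin{equation}\label{collig}
(B-x)b+\Gamma^*Z_0=0,\qquad Z_\nu=Z_0-\ii\Gamma b.
\end{equation}

\emph{Removal of the second channel.} Regard $\cc^\nu$ as $\rr^d$, with scalar product
$b\cdot b'=\Re\langle b,b'\rangle$, and write $\Gamma b=(gb,\hat gb)$. Define $f_0,f_1\in\rr^d$ by
requiring that, for every $b$, the number $f_n\cdot b$ is the value at $n$ of the wave of energy $1$ and
amplitude $-\ii\hat gb$. By \eqref{wronski},
\[
b\cdot(B-B^T)b'=\Im\langle\Gamma b,\Gamma b'\rangle
=\Im(\overline{gb}\,gb')+(f_1\cdot b)(f_0\cdot b')-(f_0\cdot b)(f_1\cdot b').
\]
So $A=B+f_0f_1^T$ satisfies $b\cdot(A-A^T)b'=\Im(\overline{gb}\,gb')$. For the solution of
\eqref{collig} we have $f_n\cdot b=U(n)$. In particular $c=|f_0|>0$.

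Put $e_d=f_0/c$. Choose orthonormal vectors $e_{d-1},\dots,e_1$ successively so that
$Ae_m\in\operatorname{span}(e_{m-1},\dots,e_d)$; this is Arnoldi's reduction to Hessenberg form. We use
coordinates $b_j$ in this basis and put $g_j=ge_j$. Then $cb_d=U(0)$ and
\begin{gather}
A_{jm}=0\quad(m>j+1),\qquad A_{jm}-A_{mj}=\Im(\bar g_jg_m),\label{hess}\\
((A-x)b)_j+\Re(\bar g_jz)=cU(1)\mathbf 1_{j=d},\qquad z-\ii\sum_jg_jb_j=\Theta_1z.\label{hess2}
\end{gather}

\emph{The wire.} Write $E_0=-2\cos k_0$. Since $|\sin2k_0|$ is bounded below, there is a real $w_j$ with
the required support such that
\[
\sum_nw_j(n)\e^{-\ii k_0n}=g_j\sqrt{\sin k_0},\qquad\|w_j\|=O(|g_j|).
\]
The function
\[
u(n)=\frac{\Re(z\e^{\ii k_0n})}{\sqrt{\sin k_0}}+\sum_{n'<n}\frac{\sin k_0(n-n')}{\sin k_0}\,(Wb)(n')
\]
solves the first equation of \eqref{filtereq}. Its amplitude changes by $-\ii g_jb_j$ across the support
of $w_j$. So the final amplitude is $\Theta_1z$, and
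\[
w_j\cdot u=\Re(\bar g_jz)+\sum_{m<j}\Im(\bar g_jg_m)b_m+c_jb_j,
\]
where $c_j$ is $-E_0$ times the product of the two entries of $w_j$. Set
\[
(H_0)_{jm}=A_{jm}-\mathbf 1_{m<j}\Im(\bar g_jg_m)-\mathbf 1_{m=j}c_j.
\]
By \eqref{hess}, $H_0$ is symmetric and tridiagonal. By \eqref{hess2}, the second equation of
\eqref{filtereq} holds. The polynomial bounds follow from $|\lambda_j|=1$, $\rho_j\le\sqrt2$ and
$|\tilde b_j|\le\sqrt{2\nu}|z|$.
\end{proof}

\subsection{Proof of Lemma \ref{window}}\label{secwindow}

Throughout, $\delta$ is small and fixed, and $\eps\to0$. We write $A\prec B$ if
$|A|\le(\log(1/\eps))^CB$, with $C$ depending only on $p$ and $\delta$. For vectors and matrices this
refers to the norm. The constants in $O(\delta)$ are absolute.

\medskip\noindent\textbf{Step 1. The inner scatterer.}
If $p=1$, let $\eps'=1$ and let $(G',h')$ be the bare wire, occupying three columns. It is
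$0$-transparent. Its middle column is $1$-opaque, as one sees from a wave that vanishes there.

If $p>1$, let $\eps'=1/\log(1/\eps)$. Apply Proposition \ref{sweep} with $p-1$, type $1$, parameter
$\delta^2$, a single interval, and $\eps'$. This gives a scatterer $(G',h')$ of width $p$ and length
$\ell'\le C\log(1/\eps)\log_p(1/\eps)$.

In both cases, let it occupy the columns $1,\dots,\ell'$. At every $E'\in I$ outside a set $X'$ it is
$\delta^2$-transparent and has an $\eps'$-opaque column. Add to $X'$ all points within
$\delta^2/(p\ell'^2)$ of an eigenvalue of the restriction of $h'$ to the columns $1,\dots,n$, for some
$n\le\ell'$. Then $|X'|\le3\delta^2$. For $E'\notin X'$ the resolvents of these restrictions are
$\prec1$. The functions in the definitions of transparency and opacity are obtained by applying these
resolvents to their boundary values on the wire. For entry amplitudes of modulus $1$, they are therefore
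$\prec1$ on the occupied columns.

Put
\[
\gamma=\frac{\delta\eps}{4\eps'},\qquad\nu=\lceil2\delta^{-1}\log(1/\gamma)\rceil,\qquad
x=\frac{E-E_0}\gamma,\qquad E'=1+\delta x,\qquad\theta=\gamma+|E-E_0|.
\]
Take $H_0,W,c$ from Lemma \ref{filter}. By the choice of $\nu$,
\begin{equation}\label{stop}
|\Theta_1(x)|\le\gamma\ \text{ for }|x|\le1-\delta,\qquad|\Theta_2(x)|\le\gamma\ \text{ for }|x|\ge1+\delta.
\end{equation}

\medskip\noindent\textbf{Step 2. The model.}
Let $G'_0$ be the part of $G'$ in the occupied columns, and let
$\mathcal K=\rr^d\oplus\rr^{G'_0}\oplus\rr^d$. Let $H$ be the symmetric matrix on $\mathcal K$ obtained
from $H_0\oplus\delta^{-1}(h'|_{G'_0}-1)\oplus H_0$ by adding two bonds with entry $-c\delta^{-1/2}$.
One joins $e_d$ of the first copy to the site $(1,0)$. The other joins $e_d$ of the second copy to
$(\ell',0)$.

Put $n_0=(2+\sigma)d+2$ and $n_*=2n_0+\sigma(\ell'+1)$. Extend $W$ to $\mathcal K$ as follows. It is
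zero on $\rr^{G_0'}$, and on the second copy of $\rr^d$ its columns are the mirror images
$w_j(n_*-\cdot)$. We have $H,W\prec1$. The model equation, for $u:\zz\to\rr$ and $b\in\mathcal K$, is
\begin{equation}\label{model}
\mathcal A(x)\begin{bmatrix}u\\b\end{bmatrix}=0,\qquad
\mathcal A(x)=\begin{bmatrix}-\Delta-E_0&W\\W^T&H-x\end{bmatrix}.
\end{equation}
We need three kinds of approximate solutions. For $|z|\le2$, each of them is $\prec1$ and satisfies
\eqref{model} up to an error $\prec\gamma$.

(a) \emph{The case $|x|\ge1+\delta$.} On the left use the solution of Lemma \ref{filter} with amplitude
$z$. On the right use the mirror image of the solution with amplitude $z'$. Choose $z'$ so that the two
waves between the filters agree; then $|z'|=|z|$. Put $b=0$ on $G'_0$. By \eqref{filtereq}, the only
errors are multiples of the values $U(0),U(1)$ of the two filters. They are $\prec\gamma$ by
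\eqref{stop}.

(b) \emph{The case $|x|\le1-\delta$, $E'\notin X'$.} On the left use the solution of Lemma \ref{filter}
with amplitude $z$. In the transparent family of $h'$ at energy $E'$, let $V$ be the solution with
$V(0)=U(0)$ and $V(1)=U(1)$ on the wire. Put $b=\delta^{1/2}V$ on $G_0'$, and note that
$\delta^{-1}(h'-1)-x=\delta^{-1}(h'-E')$. The added bond contributes $-cU(1)e_d$ to the equation of the
filter and $-\delta^{-1/2}U(0)$ to the equation at $(1,0)$. By \eqref{filtereq}, both equations hold
exactly.

On the right use the mirror image of the solution whose amplitude $z'$ is chosen so that its pair
$(U(0),U(1))$ equals $(V(\ell'+1),V(\ell'))$. By \eqref{modulus}, passing between the energies $1$ and
$E'$ changes the modulus of an amplitude by a factor $1+O(\delta)$. Hence $|z'|=(1+O(\delta))|z|$. On
the wire, switch from the left function to the right one at $n_*/2$. Both are $O(\gamma)$ there, by
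\eqref{stop}, and this is the only error.

In (a) and (b) the construction is real-linear in $z$.

(c) \emph{The truncated model, for $x$ as in} (b). Let $L'$ be an $\eps'$-opaque column of $h'$ at $E'$,
with associated function $V$, and put $L=n_0+\sigma L'$. Delete the second filter, the columns $\ge L'$
of $G_0'$, and the wire sites $\ge L$. Choose $z$ so that $U(0)=V(0)$ and $U(1)=V(1)$. Then
$|z|=1+O(\delta)$. Use the solution of Lemma \ref{filter} with amplitude $z$, and $b=\delta^{1/2}V$ on
what remains of $G_0'$. The only error is at the wire site $L-1$, and it is $O(\gamma)$.

\medskip\noindent\textbf{Step 3. The scatterer.}
Represent the $j$-th coordinate of the first filter by the three sites $((2+\sigma)j+m,\sigma)$,
$m=0,1,2$, which we call a trimer. Represent the second filter by the mirror images of these trimers
under $n\mapsto n_*-n$. Place the site $(n,y)\in G_0'$ at $(n_0+\sigma n,\sigma+\sigma y)$. We call all
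these sites side sites.

Let $D$ be the matrix on the side sites with entry $-1$ between neighbours in the same trimer and all
other entries zero. Its eigenvalues are $0$ and $\pm\sqrt2$. Its kernel is spanned by the vectors
$(1,0,-1)/\sqrt2$ on the trimers and by the sites of $G_0'$. We identify this kernel with $\mathcal K$.

The trimer vectors do not vanish at the ends of the trimers, and $H_0$ is tridiagonal. Hence there are
real matrices $\tilde H=\tilde H^T\prec1$ and $\tilde W\prec1$ with the following properties. The
compression of $\tilde H$ to $\mathcal K$ is $H$, and the restriction of $\tilde W$ to $\mathcal K$ is
$W$. Off the diagonal, $\tilde H$ joins only facing ends of consecutive trimers, neighbouring sites of
$G_0'$, and the inner end of each last trimer to $(1,0)$ or $(\ell',0)$ in $G_0'$. The matrix $\tilde W$
joins only an end of a trimer to the wire site in the same column. Each of these \emph{weak bonds} is a
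horizontal or vertical segment of length $\sigma$. On the wire and the side sites define
\[
h^\flat=(-\Delta)\oplus(E_0+D+\gamma\tilde H)+\sqrt\gamma\,(\tilde W+\tilde W^T).
\]

For $\sigma=1$ take $h=h^\flat$. It is of type $1$ when $\eps$ is small.

For $\sigma=2$, replace each weak bond $\{q,q'\}$ with entry $t\ne0$ by a new site at its midpoint. Give
this site the potential $E_0-1/t$, join it to $q$ and $q'$ by entries $-1$, and subtract $t$ from the
potentials at $q$ and $q'$. Both coordinates of $q$ and $q'$ are even, and no site with two odd
coordinates is present. So the new site has no other neighbours, and the resulting $h$ is of type $2$.
The eigenvalue equation at the new site says that the value there is
\begin{equation}\label{mid}
-\frac{t}{1+t(E-E_0)}\,\big(u(q)+u(q')\big).
\end{equation}
Since $t\prec\sqrt\gamma$, eliminating the new sites turns $h-E$ into $h^\flat-E$ plus an error
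$\prec\gamma\theta$.

In both cases the scatterer has width $\sigma p+1$ and occupies the columns $0,\dots,n_*$. Its length is
$O(\nu+\ell')$. Since $\gamma/\eps=\delta/(4\eps')$, the length bound in (1) follows.

\medskip\noindent\textbf{Step 4. Reduction to the model.}
On the range of $D$, the matrix $E_0+D-E$ has a bounded inverse, because $|E-E_0|\le1<\sqrt2$. This
subspace is coupled to the wire by terms $\prec\sqrt\gamma$ and to $\mathcal K$ by terms $\prec\gamma$.
We eliminate it by a Schur complement. This changes the wire block by $\prec\gamma$, the blocks between
the wire and $\mathcal K$ by $\prec\gamma^{3/2}$, and the $\mathcal K$ block by $\prec\gamma^2$.

Write the component in $\mathcal K$ as $\gamma^{-1/2}b$, and divide the equation on $\mathcal K$ by
$\sqrt\gamma$. The eigenvalue equation for $h$ becomes equivalent to
\begin{equation}\label{reduced}
(\mathcal A(x)+\mathcal R)\begin{bmatrix}u\\b\end{bmatrix}=0,\qquad\mathcal R\prec\theta.
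\end{equation}
Here $\mathcal R$ is real, its wire block is $\prec\gamma$, and it involves only $\mathcal K$ and the
wire sites in $[3,n_*-3]$. The same reduction applies to the restriction of $h$ to the columns
$<L=n_0+\sigma L'$, for $2\le L'\le\ell'$. It leads to the truncated model of (c), again with an error
$\prec\theta$.

\medskip\noindent\textbf{Step 5. Energies with $|E-E_0|\ge\sqrt\gamma$.}
Here $\gamma^{-1/2}\le|x|\le\gamma^{-1}$, so we can also eliminate $b$ from \eqref{reduced}. What remains
is $(-\Delta-E+\mathcal V)u=0$, where $\mathcal V$ is a real matrix supported in $[0,n_*]^2$ and
$\mathcal V\prec1/|x|$. The kernel $\sin k(n-n')/\sin k$ is bounded and $n_*\prec1$. Variation of
constants and a Neumann series therefore give $\eta(E)$-transparency with
$\eta(E)\prec\gamma/|E-E_0|$. These energies contribute $\prec\gamma^{3/2}$ to $\int\eta^2$.

\medskip\noindent\textbf{Step 6. Energies with $|E-E_0|<\sqrt\gamma$.}
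Let $n_+$ be $n_*$ or one of the columns $n_0+\sigma L'$, $2\le L'\le\ell'$. Since
$\sin k_0>\frac12$, we can choose $n_-\in\{0,1\}$ with $|\sin k_0(n_+-n_-)|\ge\frac14$. Restrict
$\mathcal A(x)$ to the coordinates located strictly between the columns $n_-$ and $n_+$. Its wire block
has an inverse $\prec1$, by the explicit formula for the Dirichlet Green function. The Schur complement
of this block is a symmetric matrix independent of $x$, minus $x$.

Exclude all $x$ within $\gamma^{1/10}$ of an eigenvalue of one of these symmetric matrices. The total
number of eigenvalues is $\prec1$, so the excluded energies have measure $\prec\gamma^{11/10}$. For the
other energies the restricted $\mathcal A(x)$ has an inverse $\prec\gamma^{-1/10}$. So does the
restricted $\mathcal A(x)+\mathcal R$, because $\theta\le2\sqrt\gamma$.

Let $X\subset I$ consist of the excluded energies, those with $1-\delta<|x|<1+\delta$, and those with
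$|x|\le1$ and $E'\in X'$. Then $|X|\le o(\gamma)+4\delta\gamma+3\delta\gamma\le8\delta\gamma$.

Let $E\notin X$. The approximate solutions of Step 2 satisfy \eqref{reduced} between $n_-$ and $n_+$ up
to an error $\prec\theta$, where $n_+=n_*$ in cases (a) and (b), and $n_+=L$ in case (c). Subtract the
inverse of the restricted matrix applied to this error. The correction is real-linear and
\begin{equation}\label{corr}
\prec\theta\gamma^{-1/10}.
\end{equation}
It produces an exact solution between $n_-$ and $n_+$. Continue it as a wave of energy $E$ to the left,
and in cases (a) and (b) also to the right. By \eqref{modulus}, the moduli of its entry and exit
amplitudes differ from $|z|$ and $|z'|$ by quantities obeying \eqref{corr}.

Cases (a) and (b) thus give $\eta(E)$-transparency, where $\eta(E)$ is the sum of
$O(\delta)\mathbf 1_{|x|\le1}$ and a term obeying \eqref{corr}. The integral of the square of the latter
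is $\prec\gamma^{13/10}$. Together with Step 5, this gives
$\int_I\eta^2\le O(\delta^2)\gamma+o(\gamma)\le\delta\gamma$. We have proved (1) and (2).

If $|x|\le1$, case (c) gives a real function $\psi$ on $G$ that vanishes on the columns $\ge L$ and
solves $h\psi=E\psi$ on the others. Its entry amplitude has modulus $1+O(\delta)$. Now
$\theta\le2\gamma$, so the correction \eqref{corr} is $O(\gamma^{4/5})$. Hence $\psi$ is
$O(\gamma^{4/5})$ at the wire site $L-1$, and
$\psi=\gamma^{-1/2}(\delta^{1/2}V+O(\gamma^{4/5}))$ on $G_0'$. The weak bonds within $G_0'$ carry the
entries of $\gamma\delta^{-1}h'$. Using \eqref{mid} when $\sigma=2$, we obtain
\[
\|(h-E)\psi\|\le(\gamma/\delta)^{1/2}\|(h'-E')V\|+O(\gamma^{4/5})
\le(\gamma\eps'/\delta)^{1/2}+O(\gamma^{4/5})=\big(\tfrac12+o(1)\big)\sqrt\eps.
\]
After normalizing the entry amplitude, we see that column $L$ is $\eps$-opaque. This proves (3), and
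completes the induction for Lemma \ref{window} and Proposition \ref{sweep}. \qed

\subsection{Proof of Theorem \ref{thmC}}

Let $\sigma\in\{1,2\}$ be the number of the class, and let $N=\sigma p+1$.

\medskip\noindent\textbf{One sweep.}
Given $\delta\in(0,1)$, put $\Lambda_j=[2^j,2^{j+1})$ and
$\eps_j=\delta\min(\varphi(2^{j+1}),2^{-j/2})$. By Cauchy condensation,
$\sum_j2^j\varphi(2^{j+1})/\log_p(2^j)=\infty$. It follows that $\sum_j2^j\eps_j/\log_p(2^j)=\infty$,
since the terms for which the minimum equals $2^{-j/2}$ are either finite in number or unbounded.

Discard the $j$ with $\eps_j<4^{-j}$, whose contribution is finite. For the remaining large $j$ we have
$|\Lambda_j|\ge\eps_j^{-1/2}$, $\log_p(1/\eps_j)\le2\log_p(2^j)$, and $\eps_j\le\delta\varphi(L)$ on
$\Lambda_j$. Proposition \ref{sweep} therefore provides, to the right of any given column, a scatterer of
type $\sigma$ and width $N$ with the following property:

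\begin{quote}
$(\ast)$ For $E\in I$ outside a set of measure at most $\delta$, it is $\delta$-transparent and has a
column $L$ that is $\delta\varphi(L)$-opaque.
\end{quote}

\noindent\textbf{The operator.}
We define $h_\cS$ on the columns $0,\dots,L_m$ by induction on $m\ge1$, starting from $L_1=1$ and
$-\Delta$. Given $h_{\cS,L_m}$, let $\zeta_m(E)$ be the diagonal entry of
$(h_{\cS,L_m}-\ii P_0-E)^{-1}$ at the site $(L_m,0)$. By \eqref{flux} and the invertibility of the
$a_n$, this inverse exists and $\Im\zeta_m>0$ for all real $E$.

Take a scatterer $(G,h)$ satisfying $(\ast)$ with $\delta_m=2^{-m}$. Adding bare columns, we may assume
that it occupies $L_m+1,\dots,L_{m+1}$. Attach its occupied part to $h_{\cS,L_m}$ by the entry $-1$
between $(L_m,0)$ and $(L_m+1,0)$, and call the resulting finite matrix $\hat h$. Define $\hat\zeta$,
and $\hat\tau_L$ for $L_m<L\le L_{m+1}$, by the formulas that define $\zeta_{m+1}$ and $\tau_{1,L}$,
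using only the sites that are present. They exist for all but finitely many $E$.

We now fill in the missing sites of these columns, using a large parameter $R$. For $\sigma=2$, give them
the potential $R$ and join them to all their neighbours by entries $-1$. For $\sigma=1$, give them the
potential $0$, and replace every absent or vanishing horizontal entry by $1/R$. This defines
$h_{\cS,L_{m+1}}$ in the required class, with invertible diagonal $a_n$. As $R\to\infty$ the added sites
decouple. So $\zeta_{m+1}\to\hat\zeta$ and $\tau_{1,L}\to\hat\tau_L$ for all but finitely many $E\in I$.

For $E\in I$, the function
\[
Q(\zeta)=\frac{1+|\zeta|^2+E\Re\zeta}{\Im\zeta}
\]
is positive and continuous on the upper half-plane, with compact sublevel sets. Suppose that $u,u'$ are
waves with amplitudes $z,z'$, and that $\psi=u+\ii u'\ne0$ satisfies $\psi(n)=\zeta\psi(n+1)$. Then
\eqref{modulus} and \eqref{wronski} give
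\[
Q(\zeta)=\frac{(|z|^2+|z'|^2)\sin k}{\Im(\bar zz')}.
\]
Let $E$ be as in $(\ast)$. Start from $\psi(L_m)=\zeta_m$ and $\psi(L_m+1)=1$, and continue the real and
imaginary parts through the scatterer with the transparent family. Then
$\hat\zeta=\psi(L_{m+1})/\psi(L_{m+1}+1)$. The denominator in the last display is conserved, and the
numerator grows at most by the factor $(1+\delta_m)^2$. So $\Im\hat\zeta>0$ and
$Q(\hat\zeta)\le(1+\delta_m)^2Q(\zeta_m)$.

We fix $R$ so large that, for $E\in I$ outside a set of measure $2\delta_m$, the conclusions of $(\ast)$
hold and
\begin{equation}\label{choice}
\max\big(Q(\hat\zeta),Q(\zeta_{m+1})\big)\le(1+\delta_m)^3Q(\zeta_m),\qquad
|\tau_{1,L}-\hat\tau_L|\le\delta_m\varphi(L)\quad(L_m<L\le L_{m+1}).
\end{equation}
This completes the definition of $h_\cS$.

By the Borel-Cantelli lemma, a.e.\ $E\in I$ is exceptional for only finitely many $m$. Fix such an $E$.
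By \eqref{choice}, for large $m$ the numbers $\zeta_m$ and $\hat\zeta$ lie in one compact subset of the
upper half-plane.

\medskip\noindent\textbf{The ac spectrum.}
Column $L_{m+1}$ of $\hat h$ is a single site. The rank one perturbation formula and \eqref{flux} give
\[
\hat\tau_{L_{m+1}}=\frac{4\Im\hat\zeta}{|1-\ii\hat\zeta|^2}.
\]
With \eqref{choice}, this shows that $\liminf_m\tau_{1,L_m}(E)>0$ for a.e.\ $E\in I$. Theorem
\ref{thmB}(1) with $B=I\setminus\Sigma_1$, and Fatou's lemma, yield $|I\setminus\Sigma_1|=0$.

\medskip\noindent\textbf{The decay.}
Let $m$ be large, and let $L$ be the opaque column provided by $(\ast)$, with associated function $u$.
Let $\hat h_L$ be the restriction of $\hat h$ to the columns $\le L$. For a unit vector $f$ supported in
column $L$ put
\[
\psi=2(\hat h_L-\ii P_0-\ii P_L-E)^{-1}f.
\]
The resolvent is a symmetric matrix, so $\hat\tau_L=\max_f\|P_0\psi\|^2$. Write $\psi(n)$ and $u(n)$ for
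the values on the wire. By \eqref{flux} and the definition of $\zeta_m$,
\[
\|P_L\psi\|\le2,\qquad\psi(L_m)=\zeta_m\psi(L_m+1),\qquad\|P_0\psi\|^2=|\psi(L_m+1)|^2\Im\zeta_m.
\]
Both $u$ and $\psi$ solve the eigenvalue equation on the columns $L_m+1,\dots,L-1$, and $u$ vanishes on
column $L$. Green's identity on these columns gives
\[
|u(L_m)-\zeta_mu(L_m+1)|\,|\psi(L_m+1)|=|\langle(h-E)u,P_L\psi\rangle|\le2\sqrt{\delta_m\varphi(L)}.
\]
The first factor on the left is bounded below uniformly in $m$. Indeed, $u$ is real, its entry amplitude
has modulus $1$, and $\zeta_m$ stays in a compact subset of the upper half-plane. Hence
$\hat\tau_L\le C(E)\delta_m\varphi(L)$. By \eqref{choice}, for every large $m$ there is
$L\in(L_m,L_{m+1}]$ with
\[
\tau_{1,L}(E)\le(C(E)+1)\,2^{-m}\varphi(L).
\]
This proves Theorem \ref{thmC}. \qed

\end{document}
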